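\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{H^{0,s}}

\title[Weighted data for NLS by Galilean invariance]
{Galilean invariance reduces weighted $L^2$ scattering to Sobolev global
well-posedness for $L^2$-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blue and Colliander showed that, for the $L^2$-critical nonlinear
Schr\"odinger equation on $\R^d$, global well-posedness in $H^s$ forces global
existence and scattering for data with $(1+|x|)^su_0\in L^2$. We give a short
proof. Its one nonlinear estimate is $L^2$ stability, applied to a solution and
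its Galilean boost. No $H^s$ local theory, fractional chain rule, interpolation
or regularization is needed. This covers the range $0\le s\le1$ of the original
proof. Iterating the estimate extends the result to $s<1+4/d$, and to every $s$
when $d\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $\lambda\in\R$. We study complex-valued solutions $u(t,x)$,
$x\in\R^d$, of the $L^2$-critical nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=N(u):=\lambda|u|^{4/d}u,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Both the \emph{defocusing} sign $\lambda>0$ and the \emph{focusing} sign
$\lambda<0$ are allowed.

Data in $L^2$ have local solutions. For data in $H^1$, conservation of energy
makes the solutions global, provided in the focusing case that the $L^2$ norm is
below that of the ground state $Q$ \cite{W}. For the defocusing equation in the
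plane, Bourgain \cite{B} lowered the required regularity to $H^s$ with $s>3/5$,
and the $I$-method \cite{CKSTT} lowered it to $s>4/7$. By a parallel argument,
Bourgain also treated data in the weighted space $\X$, which has norm
\[
\|f\|_{\X}=\|(1+|x|^2)^{s/2}f\|_{L^2}.
\]
Blue and Colliander \cite[Proposition 1.1]{BC} then used the pseudoconformal
symmetry to show that a global result in $H^s$ always implies one in $\X$.
Global existence and scattering in $L^2$ itself have since been proved by Dodson
\cite{D1,D2}. Those much deeper theorems play no part here.

This note gives a simpler proof of the Blue--Colliander theorem, in the
following form. Put $\rho=\infty$ if $d\le2$ and $\rho=1+4/d$ if $d\ge3$, so
that $\rho>1$ always.

\begin{proposition}\label{main}
Let $0\le s<\rho$ and $0<M\le\infty$. Suppose that every function in $H^s$ with
$L^2$ norm less than $M$ is the initial value of a solution of \eqref{NLS}
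belonging to $C(\R;H^s)$.

Then every $u_0\in\X$ with $\|u_0\|_{L^2}<M$ is the initial value of a unique
solution $u$ on $\R$. Moreover, $e^{-it\Delta}u(t)\in\X$ for all $t$, and there
are $u_\pm\in\X$ with\footnote{The propagator is printed as $e^{\mp it\Delta}$
in \cite{BC}, where it should be read as $e^{\mp i|t|\Delta}$.}
\[
\lim_{t\to\pm\infty}\|e^{-it\Delta}u(t)-u_\pm\|_{\X}=0.
\]
\end{proposition}

The cases considered in \cite{BC} are $M=\infty$ (defocusing) and
$M=\|Q\|_{L^2}$ (focusing). The statement there names no range of $s$, but its
proof is for $0\le s\le1$; see \cite[Lemma 2.1]{BC}. The exponents $s\ge\rho$
are discussed in Remark \ref{rest}.

We keep the outline of \cite{BC}: solve up to a small time $T$, apply the
pseudoconformal transform, and continue by the hypothesis. The difficulty is to
show that the transformed solution lies in $H^s$, or equivalently that
$e^{-iT\Delta}u(T)\in\X$. In \cite{BC} this takes regularized data, a commutator
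estimate, real interpolation, the $H^s$ stability theory and two limits, and one
step was later repaired in an erratum.

A more direct route is to construct the solution again in spaces that measure
$s$ powers of the operator $J=x+2it\nabla$. This method is the closest earlier
work. It was developed with Besov norms by Ginibre, Ozawa and Velo \cite{GOV};
see also \cite{NO}. A version based on the fractional chain rule is in
\cite{KMMV}. The method needs an estimate for fractional derivatives of $N(u)$
in $L^r$ with $r\ne2$, Strichartz estimates in the matching spaces, and a fixed
point argument in those spaces. The lens transform settles the case $s=0$ at
once \cite{T}, but its use for fractional weights again rests on the fractional
chain rule \cite{BFGV}.

Here all of this is replaced by Lemma \ref{key}. Multiplying $u_0$ by
$e^{ih\cdot x}$ boosts the solution, and multiplies $e^{-it\Delta}u(t)$ by the
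same factor. Stability in $L^2$ therefore gives
\[
\|(e^{ih\cdot x}-1)e^{-it\Delta}u(t)\|_{L^2}
\le C\|(e^{ih\cdot x}-1)u_0\|_{L^2},
\]
and $|x|^{2s}$ is a superposition of the weights $|e^{ih\cdot x}-1|^2$. The
ingredients are classical. Comparing a solution with its translates is the usual
way to get $BV$ bounds from an $L^1$ contraction \cite{CT}, and $H^1$ regularity
for NLS by difference quotients \cite{C}. Galilean differences are implicit in
the Besov norms of \cite{GOV}. The saving comes from closing the estimate for
each fixed $h$, between two exact $L^2$ solutions. Every norm involved is then
finite in advance, so nothing has to be approximated or constructed a second
time.

The rest of the introduction records the $L^2$ theory and the two symmetries.
Section \ref{s2} proves global existence and Section \ref{s3} proves scattering.
For $0\le s\le1$ the proof ends there. Section \ref{s4} supplies the one further
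lemma needed for $s>1$.

Throughout, $q=2(d+2)/d$, and $q'=q/(1+4/d)$ is its dual exponent. The norms
$\|\cdot\|_q$ and $\|\cdot\|_{q'}$ are taken in space and time, over the time
interval under discussion, and $\|w\|_S=\sup_t\|w(t)\|_{L^2}+\|w\|_q$. We write
$\phi(t)=e^{-it\Delta}u(t)$.

\subsection{The local theory in $L^2$}

A \emph{solution} on an interval $I$ is a function in
$C(I;L^2)\cap L^q_{\rm loc}(I;L^q)$ that satisfies the equation in the sense of
distributions, or equivalently in Duhamel form. Two solutions on adjacent
intervals that agree at the common endpoint join to form a solution. We quote
two standard results.

\begin{theorem}[Strichartz estimate; {\cite[Section 2.3]{C}}]
There is $C_0=C_0(d)$ such that, for every $T>0$ and every $w\in C([0,T];L^2)$
with $(i\partial_t+\Delta)w\in L^{q'}([0,T]\times\R^d)$,
\begin{equation}\label{str}
\|w\|_S\le C_0\|w(0)\|_{L^2}+C_0\|(i\partial_t+\Delta)w\|_{q'}.
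\end{equation}
\end{theorem}

\begin{theorem}[$L^2$ local well-posedness; \cite{CW}, {\cite[Section 4.7]{C}}]
\label{lwp}
For each $u_0\in L^2$ there is a solution of \eqref{NLS} on some interval
$[0,T]$ with $T>0$. Data near $u_0$ in $L^2$ have solutions on the same
interval, which depend continuously on the data in the norm $\|\cdot\|_S$. On
any interval, a solution has constant $L^2$ norm and is determined by its value
at one time.
\end{theorem}

The pointwise bound $|N(z)-N(z')|\le C_1(|z|+|z'|)^{4/d}|z-z'|$ and H\"older's
inequality give
\begin{equation}\label{lip}
\|N(f)-N(g)\|_{q'}\le C_1(\|f\|_q+\|g\|_q)^{4/d}\|f-g\|_q.
\end{equation}

\subsection{The Galilean and pseudoconformal transforms}

For $h\in\R^d$, the Galilean boost of $u$ is
\begin{equation}\label{gal}
G_hu(t,x)=e^{ih\cdot x-it|h|^2}u(t,x-2th),
\qquad\text{that is,}\qquad
G_hu(t)=e^{it\Delta}\bigl(e^{ih\cdot x}\phi(t)\bigr).
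\end{equation}
The two formulas agree because both have spatial Fourier transform
$e^{it|h|^2-2ith\cdot\xi}\,\hat u(t,\xi-h)$. The operator $G_h$ preserves the
$L^2_x$ and $L^q_{tx}$ norms, and it commutes with $N$ and with
$i\partial_t+\Delta$. In particular it takes solutions to solutions.

For $t>0$ put $\tau=-1/t$. The pseudoconformal transform $v=\Conf[u]$ is
\[
v(\tau,y)=t^{d/2}e^{-it|y|^2/4}u(t,ty).
\]
It is convenient to use the rescaled Fourier transform
\[
\F[g](x)=e^{i\pi d/4}(4\pi)^{-d/2}\int_{\R^d}e^{ix\cdot y/2}g(y)\,dy,
\]
which is unitary on $L^2$ and is an isomorphism from $H^s$ onto $\X$. The next
lemma is well known.

\begin{lemma}\label{conf}
For an interval $I\subset(0,\infty)$, the map $\Conf$ is a bijection from
solutions on $I$ to solutions on $\{-1/t:t\in I\}$. It preserves the $L^2_x$ and
$L^q_{tx}$ norms, and
\begin{equation}\label{dict}
\phi(t)=e^{i\tau|x|^2/4}\,\F[v(\tau)].
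\end{equation}
\end{lemma}

\begin{proof}
The norms are preserved because $dy=t^{-d}dx$ and $d\tau=t^{-2}dt$ under the
substitution $x=ty$. Direct computation gives
$(i\partial_\tau+\Delta_y)v=t^2\Conf[(i\partial_t+\Delta)u]$ and
$N(v)=t^2\Conf[N(u)]$, so $v$ is a solution exactly when $u$ is. When $u(t)$ is
a Schwartz function, \eqref{dict} follows by putting $z=ty$ and expanding the
square in
\[
\phi(t,x)=e^{i\pi d/4}(4\pi t)^{-d/2}\int_{\R^d}e^{-i|x-z|^2/(4t)}u(t,z)\,dz.
\]
Both sides of \eqref{dict} are unitary operators applied to $u(t)$, so it holds
on all of $L^2$.
\end{proof}

\section{Global existence for weighted data}\label{s2}

By \eqref{dict}, the hypothesis of Proposition \ref{main} can be applied to $v$
as soon as $\phi(T)\in\X$ for one positive time $T$. We find such a time first.

\subsection{The map $u_0\mapsto\phi(t)$ preserves $\X$}

\begin{lemma}\label{key}
Let $0\le s\le1$ and $u_0\in\X$. There is $T>0$ such that the solution of
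\eqref{NLS} exists on $[0,T]$ and
\[
\bigl\||x|^s\phi(t)\bigr\|_{L^2}\le2C_0\bigl\||x|^su_0\bigr\|_{L^2},
\qquad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
Take the solution of Theorem \ref{lwp} and shrink $T$ until
$C_0C_1(2\|u\|_q)^{4/d}\le\frac12$. For every $h\in\R^d$, the boost $G_hu$ is a
solution with initial value $e^{ih\cdot x}u_0$ and with the same norms as $u$.
By \eqref{str} and \eqref{lip},
\[
\|G_hu-u\|_S\le C_0\|(e^{ih\cdot x}-1)u_0\|_{L^2}+\tfrac12\|G_hu-u\|_S.
\]
The last term is finite, so it can be absorbed. Together with \eqref{gal}, this
gives
\begin{equation}\label{diff}
\|(e^{ih\cdot x}-1)\phi(t)\|_{L^2}\le\|G_hu-u\|_S
\le2C_0\|(e^{ih\cdot x}-1)u_0\|_{L^2}.
\end{equation}
If $0<s<1$, rotation and scaling in $h$ show that
\begin{equation}\label{weight}
\int_{\R^d}|e^{ih\cdot x}-1|^2\,\frac{dh}{|h|^{d+2s}}=c_{d,s}|x|^{2s},
\qquad 0<c_{d,s}<\infty.
\end{equation}
Square \eqref{diff}, integrate against $|h|^{-d-2s}dh$, and use Tonelli's
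theorem to obtain the lemma. If $s=1$, take $h=\varepsilon e_j$ in \eqref{diff},
divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Fatou's lemma and the
bound $|e^{i\theta}-1|\le|\theta|$ give
$\|x_j\phi(t)\|_{L^2}\le2C_0\|x_ju_0\|_{L^2}$ for each $j$. If $s=0$, use
conservation of the $L^2$ norm.
\end{proof}

\subsection{The map $u_0\mapsto v(-1/T)$ takes $\X$ to $H^s$}

\begin{proposition}\label{global}
Let $s$, $M$ and $u_0$ satisfy the hypotheses of Proposition \ref{main}. Then
\eqref{NLS} has a solution $u$ on $[0,\infty)$, and $\phi(t)\in\X$ for all
$t\ge0$. For some $T>0$, the transform $v=\Conf[u]$ extends to $\tau=0$ so that
$v\in C([-1/T,0];H^s)$.
\end{proposition}

\begin{proof}
Lemma \ref{key} (or Lemma \ref{high}, if $s>1$) gives a solution on $[0,T]$ with
$\phi(t)\in\X$. By Lemma \ref{conf}, $v(-1/T)$ lies in $H^s$ and has $L^2$ norm
$\|u_0\|_{L^2}<M$. The hypothesis, translated in time, continues $v$ from
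$\tau=-1/T$ as a solution in $C([-1/T,0];H^s)$. Applying $\Conf^{-1}$ on
$[-1/T,0)$ gives a solution on $[T,\infty)$ with value $u(T)$ at time $T$, and
this continues $u$. For $t\ge T$, \eqref{dict} shows that $\phi(t)\in\X$.
\end{proof}

\section{Scattering}\label{s3}

Scattering of $u$ in $\X$ is a restatement of the continuity of $v$ in $H^s$ at
$\tau=0$.

\begin{proof}[Proof of Proposition \ref{main}]
Take $u$ and $v$ from Proposition \ref{global}, and set $u_+=\F[v(0)]\in\X$. By
\eqref{dict}, for $t\ge T$,
\[
\|\phi(t)-u_+\|_{\X}
\le C\|v(\tau)-v(0)\|_{H^s}+\|(e^{i\tau|x|^2/4}-1)u_+\|_{\X}.
\]
As $t\to\infty$ we have $\tau\uparrow0$. The first term tends to zero by
continuity, and the second by dominated convergence.

For negative times, let $\tilde u$ be the solution on $[0,\infty)$ obtained in
the same way from $\overline{u_0}$, and put $u(t)=\overline{\tilde u(-t)}$. This
solves \eqref{NLS} on $(-\infty,0]$, and
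$e^{-it\Delta}u(t)=\overline{e^{it\Delta}\tilde u(-t)}$ lies in $\X$ and
converges there as $t\to-\infty$. Uniqueness is part of Theorem \ref{lwp}.
\end{proof}

\section{Weights of order greater than one}\label{s4}

This section goes beyond the range proved in \cite{BC}. It repeats the proof of
Lemma \ref{key} with powers of the difference operator $D_h=G_h-1$.

Let $k\ge2$ be an integer with $k-1<\rho$, and put $r_k=\min(k,\rho)$. We use
the following smoothness of $N:L^q\to L^{q'}$, as a map of real Banach spaces.
\begin{quote}
$(*)$ On bounded sets, $N$ has $k-1$ bounded derivatives, and the last of these
is H\"older continuous with exponent $r_k-k+1\in(0,1]$.
\end{quote}
For $d\le2$ this holds because $N$ is a continuous polynomial map. For $d\ge3$
it follows from H\"older's inequality and the pointwise bounds
\begin{gather*}
|N^{(j)}(z)|\le C|z|^{\rho-j}\qquad(0\le j<k),\\
|N^{(k-1)}(z)-N^{(k-1)}(z')|\le C(|z|+|z'|)^{\rho-r_k}|z-z'|^{r_k-k+1}.
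\end{gather*}
These bounds hold because $N$ is homogeneous of degree $\rho$ and smooth away
from $0$.

\begin{lemma}\label{high}
Let $1<s<\rho$ and $u_0\in\X$. There is $T>0$ such that the solution of
\eqref{NLS} exists on $[0,T]$ and $\phi(t)\in\X$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Let $m=\lfloor s\rfloor+1$ and $r_1=1$. We show by induction on $k=1,\dots,m$
that, for $T$ small,
\begin{equation}\label{kdiff}
\|D_h^ku\|_S\le C\|(e^{ih\cdot x}-1)^ku_0\|_{L^2}+C|h|^{r_k},
\qquad0<|h|\le1.
\end{equation}
Here $C$ and $T$ may depend on $u_0$ but not on $h$. The case $k=1$ is
\eqref{diff}.

Let $2\le k\le m$ and write $\varepsilon=|h|$. Every $j<k$ satisfies
$j\le s<\rho$, so the induction hypothesis gives
$\|D_h^ju\|_q\le C\varepsilon^j$. Hence the $L^q$-valued Newton polynomial
\[
P(a)=\sum_{j=0}^{k-1}
\frac{a(a-\varepsilon)\cdots(a-(j-1)\varepsilon)}{j!}\,
\frac{D_h^ju}{\varepsilon^j}
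\]
has coefficients bounded uniformly in $h$. By the binomial theorem,
\[
P(n\varepsilon)=G_h^nu\quad(0\le n<k),\qquad
P(k\varepsilon)=G_h^ku-D_h^ku.
\]
Since $G_h$ commutes with $N$, it follows that
\[
D_h^kN(u)=\sum_{n=0}^k(-1)^{k-n}\binom knN(P(n\varepsilon))
+\bigl[N(G_h^ku)-N(G_h^ku-D_h^ku)\bigr].
\]
The sum is the $k$th difference of $N\circ P$ with step $\varepsilon$. It
therefore equals $\varepsilon^{k-1}$ times an average of first differences of
$(N\circ P)^{(k-1)}$ with the same step. By $(*)$, this derivative is H\"older
continuous on $[0,k]$ with exponent $r_k-k+1$, uniformly in $h$. So the sum is
$O(\varepsilon^{r_k})$ in $L^{q'}$. For the bracket we use \eqref{lip} and
$\|D_h^ku\|_q\le2^k\|u\|_q$. This gives
\[
\|D_h^kN(u)\|_{q'}\le C\varepsilon^{r_k}
+C_1\bigl((2^k+2)\|u\|_q\bigr)^{4/d}\|D_h^ku\|_q.
\]
Now apply \eqref{str} to $w=D_h^ku$, which satisfies
$(i\partial_t+\Delta)w=D_h^kN(u)$. If $T$ is so small that
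$C_0C_1((2^m+2)\|u\|_q)^{4/d}\le\frac12$, the last term is absorbed, and
\eqref{kdiff} follows.

By \eqref{gal}, $\|(e^{ih\cdot x}-1)^m\phi(t)\|_{L^2}=\|D_h^mu(t)\|_{L^2}$. This
is bounded by \eqref{kdiff} when $|h|\le1$, and by $2^m\|u_0\|_{L^2}$ when
$|h|>1$. Since $0<s<m$, formula \eqref{weight} holds with
$|e^{ih\cdot x}-1|^{2m}$ in the integrand and a different constant. Thus
\[
\bigl\||x|^s\phi(t)\bigr\|_{L^2}^2\le C\bigl\||x|^su_0\bigr\|_{L^2}^2
+C\int_{\R^d}\min(1,|h|^{2r_m})\,\frac{dh}{|h|^{d+2s}},
\]
and the integral is finite because $0<s<r_m$.
\end{proof}

\begin{remark}\label{rest}
For $d\ge3$ and $s\ge1+4/d$ we make no unconditional claim. There the roughness
of $N$ limits the $H^s$ theory itself; see \cite{PT}. However,
\cite[Theorem 1.4]{BC} takes as background, with no restriction on $s$, that the
$H^s$ norm of a solution grows by at most a fixed factor on any interval where
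$\|u\|_q\le\delta$, for some $\delta>0$. Proposition \ref{main} holds for every
$s$ for which this is granted.

To see this, choose $T$ with $\|u\|_q<\delta$ on $[0,T]$, and let $u_n$ be the
solution with $u_n(1/n)=e^{i\Delta/n}u_0$. These data tend to $u_0$ in $L^2$. By
time translation and Theorem \ref{lwp}, for large $n$ the solution $u_n$ exists
on $[1/n,T]$ with $\|u_n\|_q\le\delta$, and $u_n(T)\to u(T)$ in $L^2$. By Lemma
\ref{conf}, the solutions $v_n=\Conf[u_n]$ satisfy $\|v_n\|_q\le\delta$, and
$v_n(-n)$ is bounded in $H^s$. Hence $v_n(-1/T)$ is bounded in $H^s$, and its
$L^2$ limit $v(-1/T)$ lies in $H^s$. The same applies to every smaller $T$. This
gives the conclusion of Lemma \ref{high}, and the rest of the proof is
unchanged.
\end{remark}

\end{document}
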